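\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imaginary}{Im}
\DeclareMathOperator{\Teich}{Teich}
\renewcommand{\Re}{\Real}
\renewcommand{\Im}{\Imaginary}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}

\title[Circle patterns on tori and a sum of squares]{Circle patterns on tori and a sum of squares for the symplectic form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lam proved that the space of circle patterns with prescribed angles on complex projective tori is homeomorphic to the Teichm\"uller space of the torus, and that the pullback of the Weil-Petersson form is non-degenerate away from the Euclidean pattern. We reduce both theorems to one application of Stokes' formula, which writes the form as a sum of squares. The argument also applies at the Euclidean pattern. Hence the form is symplectic everywhere and the homeomorphism is a diffeomorphism.
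\end{abstract}

\maketitle

\section{Introduction}

Since Thurston's work on circle packings, configurations of circles with fixed intersection angles have served as a discrete model of conformal geometry \cite{Stephenson}. Circles make sense on any surface with a complex projective structure, and such a surface also has a classical conformal structure. This note concerns the relation between the two on the torus.

Let $(V,E,F)$ be a triangulation of an oriented torus $S_1$ with $n$ vertices. Loops and multiple edges are allowed, and local notation refers to the universal cover. Faces are listed counterclockwise, with $ijk$ on the left of the edge $ij$ and $jil$ on its right. Positions $z_i$ of the vertices on the Riemann sphere give the cross ratios
\begin{equation}\label{eq:cr}
X_{ij}=-\frac{(z_k-z_i)(z_l-z_j)}{(z_i-z_l)(z_j-z_k)}.
\end{equation}
These satisfy the following two relations, which telescope when $z_i$ is sent to infinity.

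\begin{definition}
A function $X:E\to\CC$ is a cross ratio system if, at each vertex $i$ with neighbours $1,\dots,r$ in clockwise order,
\[
\prod_{j=1}^r X_{ij}=1,\qquad \sum_{m=1}^r\prod_{j=1}^m X_{ij}=0 .
\]
\end{definition}

The argument of $X_{ij}$ is the angle between the two circumcircles through $z_i$ and $z_j$. We keep it fixed.

\begin{definition}
A function $\Theta:E\to[0,\pi)$ is a Delaunay angle structure if
\begin{enumerate}[(i)]
\item $\sum_j\Theta_{ij}=2\pi$ at each vertex $i$;
\item $\Theta$ has sum greater than $2\pi$ along each simple closed dual path in the universal cover that surrounds more than one vertex;
\item the edges with $\Theta>0$ cut the torus into disks, called cells.
\end{enumerate}
The set of cross ratio systems with $\arg X=\Theta$ is denoted by $P(\Theta)$.
\end{definition}

By \cite{Rivin} and \cite[Theorem 4]{BS}, $P(\Theta)$ contains exactly one pattern $X^\dagger$ on a Euclidean torus. Condition (iii) is necessary for the existence of $X^\dagger$. It is part of the Delaunay condition in \cite{Lam21} and is understood in \cite[Section 4.2]{Lam24}.

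Each $X\in P(\Theta)$ defines a marked complex projective structure $f(X)$, with underlying conformal structure $\pi\circ f(X)\in\Teich(S_1)$. It also defines a point $\tilde f(X)$ of the Teichm\"uller space $\Teich(S_{1,n})$ of the punctured torus, with shear coordinates $\log|X|$. The latter space carries the Weil-Petersson symplectic form $\omega_P$.

Towards a conjecture of Kojima, Mizushima and Tan \cite{KMT}, Lam \cite{Lam21} showed that $P(\Theta)$ is a real analytic surface and that $\pi\circ f$ is a covering, possibly branched at $X^\dagger$. In \cite{Lam24} he proved that $\pi\circ f$ is a homeomorphism and that $\tilde f^*\omega_P$ is non-degenerate on $P(\Theta)-\{X^\dagger\}$. We give a short proof of both results, in the following stronger form.

\begin{theorem}\label{thm:one}
For every Delaunay angle structure $\Theta$ on a torus, $P(\Theta)$ is a real analytic surface in $\CC^E$ and $\pi\circ f:P(\Theta)\to\Teich(S_1)$ is a diffeomorphism.
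\end{theorem}

\begin{theorem}\label{thm:two}
The form $\tilde f^*\omega_P$ is non-degenerate at every point of $P(\Theta)$. More precisely, if $J$ is the complex structure pulled back from $\Teich(S_1)$, then $\tilde f^*\omega_P(x,Jx)>0$ for every non-zero tangent vector $x$.
\end{theorem}

The diffeomorphism was conjectured in \cite{Lam21}. Non-degeneracy at $X^\dagger$ was left open in \cite{Lam24}, except for triangular lattices.

The earlier proofs have several stages. Local injectivity away from $X^\dagger$ comes from the cotangent Laplacian and a comparison of discrete and smooth Dirichlet energies \cite{Lam21}. A winding number argument of Tianqi Wu then excludes branching \cite{Lam24}. Non-degeneracy needs in addition the identification of $\omega_P$ with Goldman's form \cite{LamP} and a study of harmonic conjugation on periods \cite{Lam24}. We replace all these stages by a single identity (Proposition \ref{prop:key}),
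\[
\omega_P(x,Jx)=\sum_{\Delta\in F}\iint_\Delta|\zeta_\Delta''|^2,
\]
where $\zeta_\Delta$ is a holomorphic vector field on the triangle $\Delta$. Its closest precursor is the energy comparison of \cite{Lam21}. Besides classical complex analysis, we take from the literature only the construction of $f$, the fact that $P(\Theta)$ is non-empty, and Penner's formula for $\omega_P$.

\section{Complex projective tori with marked points}

We set up coordinates and show that $P(\Theta)$ is connected and $\pi\circ f$ is proper. These two facts are known \cite{Rivin,Lam21}, and we include proofs for completeness.

\subsection{Parameters}

The structure $f(X)$ is obtained by gluing the open circumdisks of the faces as prescribed by $X$ and filling in the vertices \cite[Section 2.4]{Lam21}. The gluing maps depend continuously on $X$, and so do the structure and the positions of the vertices in it. The developed vertices have cross ratios $X$. Each circumcircle consists of vertices and of arcs inside the disks of neighbouring cells, so the \emph{closed} circumdisks lie in the universal cover as well.

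Fix positively oriented generators $\gamma_1,\gamma_2$ of $\pi_1(S_1)$ and a vertex $o$ of the universal cover. Uniformize the cover by a coordinate $w\in\CC$ such that $w_o=0$ and $\gamma_1,\gamma_2$ are the translations by $1,\tau$. Then $\pi\circ f(X)=\tau$ in the upper half plane $\HH\cong\Teich(S_1)$. The Schwarzian derivative of a developing map is entire and doubly periodic, hence a constant $-q/2$. Given $\tau$, the positions $w_i$ of the vertices are determined by $n-1$ of them. Thus $X$ has \emph{parameters}
\[
p=(\tau,q,(w_i))\in N:=\HH\times\CC\times\CC^{n-1},
\]
which depend continuously on $X$. Conversely, for a point of $N$ near $p$, we solve the Schwarzian equation, evaluate the solution at the vertices and apply \eqref{eq:cr}. This defines a holomorphic map $\chi$ from a neighbourhood of $p$ to $\CC^E$. Its values are cross ratio systems, and $\chi(p)=X$.

Choose $c$ with $c^2=q$. Whether or not $c=0$, a developing map of $f(X)$ is
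\[
z(w)=\int_0^w e^{cs}\,ds,\qquad\text{and}\qquad z(w+\lambda)=e^{c\lambda}z(w)+z(\lambda).
\]
Since $z$ omits $\infty$, the closed circumdisks develop to Euclidean disks. Hence each face $\Delta=ijk$ gives a counterclockwise Euclidean triangle $z_iz_jz_k$, where $z_i=z(w_i)$. We lift this triangle through its circumdisk to the $w$-plane and call it $\Delta$ again. Adjacent lifts share a side, by uniqueness of path lifting. By \eqref{eq:cr}, the two angles opposite an edge $ij$ have sum $\pi-\Theta_{ij}$.

\subsection{Radii of the circles}

The next statement is a form of \cite[Theorem 7.2]{Rivin}. We prove it with the convex functional of Bobenko and Springborn \cite{BS}.

\begin{proposition}\label{prop:radii}
There is a continuous map $Y:\RR^2\to P(\Theta)$ such that every $X\in P(\Theta)$ equals $Y(\Re c,\Re(c\tau))$.
\end{proposition}

\begin{proof}
Let $u$ be the logarithm of the circumradius, a function on the cells of the universal cover. It has periods $A=(\Re c,\Re(c\tau))$, that is, $u\circ\gamma_r=u+A_r$. For an oriented edge $e$ with $\Theta_e>0$, let $\delta_e$ be the value of $u$ on the right minus that on the left, and let $\alpha_e$ be the angle opposite $e$ on the left. The law of sines gives $\exp\delta_e=\sin\alpha_e/\sin(\alpha_e+\Theta_e)$. So $\alpha_e=\beta_e(\delta_e)$ for a smooth function $\beta_e:\RR\to(0,\pi-\Theta_e)$ with $\beta_e'>0$ and $\beta_e(s)+\beta_e(-s)=\pi-\Theta_e$. Each cell $\phi$ is an inscribed polygon with central angles $2\alpha_e$, so
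\begin{equation}\label{eq:close}
\sum_{e\in\partial\phi}\beta_e(\delta_e)=\pi .
\end{equation}
The function $u$ determines these polygons and hence $X$.

Conversely, a solution $u$ of \eqref{eq:close} with any periods $A\in\RR^2$ gives inscribed polygons with matching sides. The corner between consecutive sides $e,e'$ has angle $\pi-\alpha_e-\alpha_{e'}$, so the total angle at a vertex $i$ is $\sum_j\Theta_{ij}=2\pi$. The polygons therefore develop into the plane and define an element of $P(\Theta)$.

It remains to solve \eqref{eq:close} for given $A$. Since $P(\Theta)\neq\emptyset$, there is a solution for some periods. Let $\delta^0_e$ be its differences. On functions $u$ with periods $A$, modulo constants, put
\[
\mathcal E(u)=\sum_{e\in E,\ \Theta_e>0}\ \int_{\delta_e^0}^{\delta_e}\bigl(\beta_e(s)-\beta_e(\delta_e^0)\bigr)\,ds .
\]
The terms do not depend on the orientations of the edges, and $\partial\mathcal E/\partial u_\phi=\pi-\sum_{e\in\partial\phi}\beta_e(\delta_e)$. As a function of $\delta_e$, each term has positive second derivative and tends to $+\infty$ at both ends. So $\mathcal E$ has a unique critical point, which is non-degenerate. By the implicit function theorem it depends continuously on $A$, and we let $Y(A)$ be the corresponding pattern.
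\end{proof}

\begin{corollary}\label{cor:proper}
The space $P(\Theta)$ is connected and $\pi\circ f$ is proper.
\end{corollary}

\begin{proof}
Connectedness follows from $P(\Theta)=Y(\RR^2)$. Along an edge, $e^{cw}=1+cz$ moves on a straight segment that avoids $0$, so $\Im(cw)$ changes by less than $\pi$. Summing along fixed edge paths from $o$ to $\gamma_1o$ and $\gamma_2o$ bounds $\Im c$ and $\Im(c\tau)$ independently of $X$, as in \cite[Lemma 4.1]{Lam21}. Since
\[
\Re c\,\Im\tau=\Im(c\tau)-\Im c\,\Re\tau,
\]
the numbers $c$ and $c\tau$ stay bounded while $\tau$ stays in a compact set $K\subset\HH$. Hence the closed set $(\pi\circ f)^{-1}(K)$ lies in the image under $Y$ of a compact disk.
\end{proof}

\section{Holomorphic vector fields on faces}

We describe an infinitesimal deformation by one vector field for each face. Fix $X\in P(\Theta)$ with parameters $p$ and developing map $z$ as above. A tangent vector $v=(\dot\tau,\dot q,(\dot w_i))\in T_pN$ changes the cross ratios by
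\[
x:=d\log\chi(v)\in\CC^E,
\]
which is complex linear in $v$. For a face $\Delta$ of the universal cover, let $z^t_\Delta$ be the developing map of $p+tv$ that sends the three moving vertices $w_i+t\dot w_i$ of $\Delta$ to their original images $z_i$. Then $z^0_\Delta=z$, and
\[
\zeta_\Delta:=\frac{\partial z_\Delta^t}{\partial t}\Big|_{t=0},\qquad \kappa_\Delta:=e^{-cw}\zeta_\Delta
\]
are entire functions of $w$. They express the same vector field in the coordinates $z$ and $w$. From now on a prime denotes $d/dz=e^{-cw}d/dw$.

The idea of normalizing each face by a M\"obius transformation, and with it formulas \eqref{eq:jump} and \eqref{eq:vertex} below, goes back to Lam and Pinkall \cite{LP}; see also \cite{LamP}.

\begin{proposition}
If $i$ is a vertex of $\Delta$ and $\gamma$ is the translation by $\lambda=m_1+m_2\tau$, then
\begin{gather}
\zeta_\Delta(w_i)=-e^{cw_i}\dot w_i=:\eta_i,\label{eq:value}\\
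\kappa_{\gamma\Delta}(w+\lambda)=\kappa_\Delta(w)-m_2\dot\tau .\label{eq:period}
\end{gather}
Across an edge $ij$,
\begin{equation}\label{eq:jump}
\zeta_{ijk}-\zeta_{jil}=x_{ij}\,\frac{(z-z_i)(z-z_j)}{z_j-z_i}.
\end{equation}
\end{proposition}

\begin{proof}
Write $X^t=\chi(p+tv)$. We have
\begin{gather*}
z^t_\Delta(w_i+t\dot w_i)=z_i,\qquad
z^t_{\gamma\Delta}(w+\lambda+tm_2\dot\tau)=e^{c\lambda}z^t_\Delta(w)+z(\lambda),\\
X^t_{ij}\,\frac{z^t_{ijk}-z_i}{z^t_{ijk}-z_j}=X_{ij}\,\frac{z^t_{jil}-z_i}{z^t_{jil}-z_j}.
\end{gather*}
The first equation is the definition. In each of the others, both sides are developing maps of $p+tv$, so they differ by a M\"obius transformation. They agree at the three vertices of $\Delta$ and of $ijk$ respectively, the latter by \eqref{eq:cr}, and so they are equal. Now differentiate at $t=0$, taking the logarithmic derivative in the last equation.
\end{proof}

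\begin{corollary}\label{cor:imm}
For every $v\in T_pN$ and every vertex $i$,
\begin{equation}\label{eq:vertex}
\sum_j\frac{x_{ij}}{z_j-z_i}=0 .
\end{equation}
Moreover, $x=0$ implies $v=0$, so $\chi$ is an immersion at $p$.
\end{corollary}

\begin{proof}
By \eqref{eq:jump} we have $\zeta''_{ijk}-\zeta''_{jil}=2x_{ij}/(z_j-z_i)$, and these differences telescope around $i$.

If $x=0$, all $\kappa_\Delta$ are one entire function $\kappa$. By \eqref{eq:period}, $d\kappa/dw$ is doubly periodic and hence constant. Since $\kappa(1)=\kappa(0)=-\dot w_o=0$, we get $\kappa=0$. Then $\dot w_i=0$ by \eqref{eq:value} and $\dot\tau=0$ by \eqref{eq:period}. Also $\dot q=0$, because $z^t_\Delta$ is stationary at $t=0$ and hence so is its Schwarzian derivative.
\end{proof}

\section{Weil-Petersson form as a sum of squares}

We recall Penner's formula and then prove the main identity. In shear coordinates, each tangent space of $\Teich(S_{1,n})$ is
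\[
W=\Bigl\{x\in\RR^E:\ \sum_jx_{ij}=0\text{ for all }i\in V\Bigr\},\qquad\dim W=2n .
\]
It is the image of the map $h$ on $\RR^E$ given by $h(a)_{ij}=a_{ki}-a_{jk}+a_{lj}-a_{il}$. Penner's formula \cite{Penner} states that
\[
h^*\omega_P=-2\sum_{ijk\in F}(da_{ij}\wedge da_{jk}+da_{jk}\wedge da_{ki}+da_{ki}\wedge da_{ij}).
\]
Collecting the terms by edges gives
\begin{equation}\label{eq:penner}
\omega_P(h(a),\tilde x)=2\sum_{ij\in E}a_{ij}\tilde x_{ij}.
\end{equation}
We extend $h$ and $\omega_P$ to complex coefficients by linearity. Because the cross ratios have product $1$ at each vertex, $d\log\chi$ takes values in $W\otimes\CC$.

\begin{proposition}\label{prop:key}
Let $v,\tilde v\in T_pN$ be such that $x=d\log\chi(v)$ and $\tilde x=d\log\chi(\tilde v)$ are real and $d\tau(v+\ii\tilde v)=0$. Let $\zeta_\Delta$ be the vector fields of $v+\ii\tilde v$. Then
\begin{equation}\label{eq:key}
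\omega_P(x,\tilde x)=\sum_{\Delta\in F}\iint_\Delta|\zeta_\Delta''|^2,
\end{equation}
where area is measured in the coordinate $z$. This number is positive unless $v=\tilde v=0$.
\end{proposition}

\begin{proof}
Put $y=x+\ii\tilde x=d\log\chi(v+\ii\tilde v)$ and $g_\Delta=\zeta_\Delta'$. By \eqref{eq:period} with $\dot\tau=0$, a deck transformation multiplies $\zeta$ and $dz$ by the same constant $e^{c\lambda}$. So the functions $g_\Delta$ and the numbers $\eta_i/(z_j-z_i)$ are well defined on the torus.

Parametrize an edge $ij$ by $z=z_i+s(z_j-z_i)$ with $0\le s\le1$, and write $g_+=g_{ijk}$ and $g_-=g_{jil}$ along it. Equation \eqref{eq:jump} gives
\[
g_+-g_-=(2s-1)\,y_{ij}.
\]
Hence the numbers
\[
a_{ij}:=-\frac{g_\pm(0)+g_\pm(1)}{2},\qquad
b_{ij}:=\int_0^1g_\pm\,ds=\frac{\eta_j-\eta_i}{z_j-z_i}
\]
depend only on the unoriented edge. Computing $a_{ki}-a_{jk}$ in the face $ijk$ and $a_{lj}-a_{il}$ in the face $jil$, we find
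\[
h(a)_{ij}=\frac{g_+(1)-g_+(0)}{2}-\frac{g_-(1)-g_-(0)}{2}=y_{ij}.
\]
Since $x$ and $\tilde x$ are real and satisfy \eqref{eq:vertex}, the conjugate $\bar y=x-\ii\tilde x$ satisfies it too. Therefore
\begin{equation}\label{eq:b}
\sum_{ij\in E}\bar y_{ij}b_{ij}=-\sum_{i\in V}\eta_i\sum_j\frac{\bar y_{ij}}{z_j-z_i}=0 .
\end{equation}

By Stokes' formula, $-2\ii\iint_\Delta|g_\Delta'|^2=\int_{\partial\Delta}g_\Delta\,d\bar g_\Delta$. In the sum over all faces, the edge $ij$ contributes
\begin{align*}
\int_0^1\bigl(g_+\,d\bar g_+-g_-\,d\bar g_-\bigr)
&=y_{ij}\int_0^1(2s-1)\,d\bar g_+ +2\bar y_{ij}\int_0^1g_-\,ds\\
&=-2y_{ij}\bar a_{ij}-2y_{ij}\bar b_{ij}+2\bar y_{ij}b_{ij},
\end{align*}
after an integration by parts. The last two terms each sum to zero by \eqref{eq:b}. As $h(\bar a)=\bar y$, equation \eqref{eq:penner} yields
\[
-2\ii\sum_{\Delta\in F}\iint_\Delta|\zeta_\Delta''|^2=-2\sum_{ij\in E}\bar a_{ij}y_{ij}=-\omega_P(\bar y,y)=-2\ii\,\omega_P(x,\tilde x).
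\]
This proves \eqref{eq:key}. If the sum vanishes, then all $\zeta_\Delta''$ vanish and $y=0$ by \eqref{eq:jump}. Hence $x=\tilde x=0$, and $v=\tilde v=0$ by Corollary \ref{cor:imm}.
\end{proof}

Both theorems now follow.

\begin{proof}[Proof of Theorem \ref{thm:one}]
Fix $X\in P(\Theta)$ with parameters $p$. The real analytic map
\[
\Phi=\bigl(\tau,\ \Im\log(\chi/X)\bigr)
\]
sends a neighbourhood of $p$ in $N$ to $\HH\times W$, and both spaces have real dimension $2n+2$. If $d\Phi_p(v)=0$, then $d\tau(v)=0$ and $x$ is real. Proposition \ref{prop:key} applies with $\tilde v=0$. Since $\omega_P(x,0)=0$, it gives $v=0$. So $\Phi$ is a local diffeomorphism, and near $p$ the set $L=\Phi^{-1}(\HH\times\{0\})$ is a real analytic surface with coordinate $\tau$.

By Corollary \ref{cor:imm}, $\chi$ embeds a neighbourhood of $p$ into $\CC^E$, and it maps $L$ into $P(\Theta)$. Conversely, each pattern near $X$ in $P(\Theta)$ is the image of its own parameters, which are near $p$ and hence in $L$. Thus $P(\Theta)$ is a real analytic surface and $\pi\circ f=\tau$ is a local diffeomorphism. By Corollary \ref{cor:proper} it is a connected covering of the simply connected space $\HH$, and so it is a diffeomorphism.
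\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Logarithmic derivatives identify $T_XP(\Theta)$ with a subspace of $W$, and $d\tilde f$ with the inclusion. A non-zero $x\in T_XP(\Theta)$ and $\tilde x=Jx$ come from non-zero vectors $v,\tilde v\in T_pL$ with $d\tau(\tilde v)=\ii\,d\tau(v)$. Then $d\tau(v+\ii\tilde v)=0$, and Proposition \ref{prop:key} gives $\omega_P(x,Jx)>0$.
\end{proof}

\section{Example on the equilateral torus}

We evaluate both sides of \eqref{eq:key} at a Euclidean pattern. Take the one-vertex triangulation with $\Theta\equiv\pi/3$. At $X^\dagger$ we have $q=0$ and $z=w$, and the two faces are equilateral triangles of side $1$. The deformation $w+tw^3$ of the developing map has $\dot\tau=0$ and gives
\[
\zeta_{ijk}=(z-z_i)(z-z_j)(z-z_k),\qquad a_{ij}=-\tfrac12(z_j-z_i)^2,\qquad y_{ij}=-\ii\sqrt3\,(z_j-z_i)^2 .
\]
For $n=1$ the map $d\log\chi$ is onto $W\otimes\CC$ by a dimension count, so $\Re y$ and $\Im y$ are tangent to $P(\Theta)$. The three numbers $(z_j-z_i)^2$ are the cube roots of unity, and \eqref{eq:penner} gives $\omega_P(\Re y,\Im y)=3\sqrt3/2$. On the other side, $|\zeta_\Delta''|$ is six times the distance to the centroid of $\Delta$, and each face has polar moment $\sqrt3/48$ about its centroid. The sum of the integrals is $2\cdot36\cdot\sqrt3/48=3\sqrt3/2$.

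\end{document}
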